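\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1}: {\it #2}\par\smallskip\noindent}

\title{\bf On the Lefschetz problem for abelian schemes in positive characteristic}
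\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a smooth complete intersection of ample divisors in a smooth projective variety $X$. Over $\C$, a theorem of Simpson implies that an abelian scheme on $Z$ extends to $X$ as soon as its local system does. Over finite fields, Krishnamoorthy and P\'al proved an analogue for abelian schemes of $\mathrm{GL}_2$-type on suitably placed curves. We treat arbitrary abelian schemes and arbitrary $Z$. The analogue turns out to be false, for every $p$ and in every dimension $\dim X\geq 2$, even up to isogeny and even at the generic point of $X$. We then show that there is exactly one obstruction: the extended local system comes from an abelian variety if and only if its Frobenius eigenvalues are algebraic integers. As a consequence, the analogue does hold on a general curve, for all abelian schemes of a given dimension at once.\footnote{{\it Keywords}: abelian schemes, Lefschetz theorems, $F$-isocrystals, Shimura varieties. {\it AMS Classification}: 14K10, 14F30, 14G15, 14G35.}
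\end{abstract}

\section{Introduction}

Lefschetz theorems compare objects on a projective variety with objects on an ample subvariety. In this paper the objects are families of abelian varieties. First we fix the setting. Let $X$ be a smooth, projective, geometrically connected variety of dimension $n\geq 2$. By an {\it ample complete intersection} in $X$ we mean a smooth closed subscheme
$$
Z=H_1\cap\cdots\cap H_c,\qquad 1\leq c=\operatorname{codim}Z\leq n-1,
$$
where the $H_i$ are ample divisors. The map $\pi_1(Z)\to\pi_1(X)$ is surjective, so a local system on $Z$ has at most one extension to $X$. If $Z$ is a divisor and $n\geq3$, the extension always exists. Over $\C$, an abelian scheme on $Z$ extends to $X$ whenever its first cohomology does. This follows from Corollary 4.3 in [Sim]; see Theorem 1.1 in [KP] for the statement on curves. The reason is that a variation of Hodge structure on $Z$ extends along with its monodromy representation, and its Hodge numbers cannot change.

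\medskip
\noindent From now on, the ground field is a finite field $k$ of characteristic $p$, and $\ell\neq p$ is a prime. For an abelian scheme $\pi:A\to S$ we write
$$
H(A)=R^1\pi_*\Q_\ell .
$$
This sheaf only sees $A$ up to isogeny. Moreover, abelian schemes in characteristic $p$ need not extend across subsets of codimension two. The analogue of Simpson's theorem therefore takes the following form.

\medskip
\noindent{\bf Problem.} {\it Let $A$ be an abelian scheme on an ample complete intersection $Z\subset X$, and suppose $H(A)\simeq L|_Z$ for a lisse $\Q_\ell$-sheaf $L$ on $X$. Does $A$ extend, up to isogeny, to a neighborhood of $Z$? Is $L$ at least of the form $H(B)$, for an abelian variety $B$ over $k(X)$?}

\medskip
\noindent The closest earlier work is that of Krishnamoorthy and P\'al [KP]. Their main theorem, combined with the crystalline companions since constructed by Kedlaya [Ke2], gives a positive answer when $A$ is of $\mathrm{GL}_2$-type and $Z$ is a curve, cut out by smooth ample divisors, which avoids a certain subset of codimension at least two. They also show that any $A$ on such a curve extends, if its $p$-divisible group is assumed to extend to a neighborhood. A variant over $p$-adic fields is studied in [KYZ]. Our first result is that, in general, both questions have a negative answer:

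\medskip
\noindent{\bf Theorem A.} {\it For every prime $p$ and every $n\geq 2$, there are a smooth projective $X$ of dimension $n$ over a finite field $k$ of characteristic $p$, a smooth ample divisor $Z\subset X$, an abelian scheme $A$ on $Z$, and a lisse $\Q_\ell$-sheaf $L$ on $X$, such that:
\begin{itemize}
\item $L|_Z\simeq H(A)$.
\item $L$ is not a subquotient of $H(B)$, for any abelian variety $B$ over any finite extension of $\bar k(X)$.
\end{itemize}
In particular, if $Z'\subset Z$ is any ample complete intersection in $X$, then $A|_{Z'}$ is not isogenous to the restriction of an abelian scheme on a neighborhood of $Z'$.}

\medskip
\noindent Here is the strategy. We take for $X$ the reduction of a compact unitary Shimura variety, and for $Z$ the zero locus of its Hasse invariant. Up to a constant twist and a multiplicity, $L$ is the tensor square of the tautological local system. Its generic slopes range over an interval of length two, which is too long for an abelian variety. Along $Z$ the interval shrinks to length at most one. We enlarge the field of endomorphisms, change the signature by isogenies which exist only on $Z$, and lift to characteristic zero. There Hodge theory realizes the tensor square in an abelian variety, which we reduce modulo $p$ and descend to $Z$.

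These ingredients have a history. Isogenies which move the signature between embeddings are used by Helm [He] and Tian--Xiao [TX]. B\"ultel [Bu1, Bu2] exploited small slopes to construct abelian varieties whose tensor structures cannot occur over $\C$. Reducing a Hodge-theoretic construction modulo $p$ is Deligne's method in [De1].

\medskip
\noindent Let us call a lisse sheaf {\it integral} if the eigenvalues of the geometric Frobenius at every closed point are algebraic integers. Our second result says that a failure of integrality is the only thing that can go wrong:

\medskip
\noindent{\bf Theorem B.} {\it Let $A$ be an abelian scheme on an ample complete intersection $Z\subset X$, and let $L$ be a lisse $\Q_\ell$-sheaf on $X$ with $L|_Z\simeq H(A)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $L$ is integral.
\item[(b)] $L|_U\simeq H(B)$ for an abelian scheme $B$ on an open set $U\subset X$ whose complement has codimension at least two.
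\item[(c)] $L$ is a subquotient of $H(B)$ for an abelian variety $B$ over a finite extension of $k(X)$.
\end{enumerate}
In (b), the abelian schemes $A$ and $B$ are isogenous over $Z\cap U$.}

\medskip
\noindent The proof follows the plan of [KP]: construct a $p$-divisible group, deform $A$ by Serre--Tate theory, and algebraize. The difficulty is that this $p$-divisible group is only known to exist outside codimension two, and $Z$ may meet the bad set, or lie inside it. We show that it exists everywhere on an alteration of $X$. This yields an abelian variety over a finite extension of $k(X)$, and we patch its conjugates together by specializing to a point of $Z$.

When $A$ is of $\mathrm{GL}_2$-type, the constituents of $L$ have rank two and determinant $\bar\Q_\ell(-1)$. Condition (a) is then automatic, by the slope bounds in section 1.3 of [DK]. This is why the obstruction does not appear in [KP]. In higher rank, it is still absent on almost all $Z$:

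\medskip
\noindent{\bf Theorem C.} {\it Fix $X$ and $g\geq1$. There are closed subsets $\Sigma\subsetneq X$ and $\Sigma'\subset X$, the latter of codimension at least two, with the following property. Let $Z\not\subset\Sigma$ be an ample complete intersection, and let $A$ be an abelian scheme of relative dimension $g$ on $Z$ such that $H(A)$ extends to $X$. Then the conditions of Theorem B hold, and one can take $U=X\setminus\Sigma'$.}

\medskip
\noindent A general complete intersection curve is not contained in $\Sigma$ and misses $\Sigma'$. On such a curve, both parts of the Problem have a positive answer for all abelian schemes of dimension $g$.

\section{Realizations of abelian schemes}

In this section we state the results we will quote, and derive three lemmas from them.

\subsection{Tate modules}

\begin{thm}[Zarhin, Mori]\label{tate}
Let $B,B'$ be abelian varieties over a finitely generated field $K$ of characteristic $p$. Then $H(B)$ is a semisimple Galois representation, and
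$$
\Hom(B,B')\otimes\Q_\ell\simeq\Hom_{\mathrm{Gal}}(H(B'),H(B)).
$$
\end{thm}

\noindent{\it Proof}. See [Zar], which includes $p=2$. $\square$

\medskip
\noindent We also use the following standard facts freely. Over a normal noetherian base, an abelian scheme admits a polarization, and homomorphisms of abelian schemes extend from the generic point [FC, Chapter I]. Over a discretely valued field, $B$ has good reduction if $H(B)$ is unramified. This is the N\'eron--Ogg--Shafarevich criterion [BLR, 7.4].

\begin{lem}\label{rational}
Let $M$ be a lisse $\Q_\ell$-sheaf on a smooth connected $k$-variety with function field $K$. Suppose its Frobenius traces lie in $\Q$, and that over some finite extension $K'/K$ it is a summand of $H(B)$ for an abelian variety $B$. Then $M^{\oplus m}\simeq H(A)$ for some $m\geq 1$ and some abelian variety $A$ over $K$.
\end{lem}

\noindent{\it Proof}. A high Frobenius twist of $B$ is isogenous to $B$, and descends to the separable closure of $K$ in $K'$. So we may assume $K'/K$ is separable, and then, by Weil restriction, that $K'=K$. Let $B_i$ be the non-isogenous simple factors of $B$. Let $E_i$ be the center of $\End(B_i)\otimes\Q$, and $d_i^2$ the dimension of this algebra over $E_i$. By Theorem \ref{tate},
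$$
H(B_i)\otimes\bar\Q_\ell=\bigoplus_{\sigma:E_i\to\bar\Q_\ell}N_{i,\sigma}^{\oplus d_i},
$$
with the $N_{i,\sigma}$ irreducible and pairwise non-isomorphic. At a closed point of good reduction, the trace of Frobenius on $N_{i,\sigma}$ is $\sigma(t)$ for some $t\in E_i$ independent of $\sigma$. So for each $i$, the group $\mathrm{Aut}(\bar\Q_\ell)$ permutes these trace functions transitively. They are linearly independent by Cebotarev. Since $M$ has rational traces, the multiplicity $m_i$ of $N_{i,\sigma}$ in $M$ is independent of $\sigma$. Take $m=\prod d_i$ and $A=\prod B_i^{mm_i/d_i}$. $\square$

\subsection{Dieudonn\'e crystals and companions}

We write $\varphi$ for the absolute Frobenius and its lifts, and $\Phi$ for Frobenius structures. On a smooth $k$-scheme, a convergent $F$-isocrystal is the same as a coherent crystal up to isogeny, with an isomorphism $\Phi:\varphi^*\cE\to\cE$; see [Ber, 2.4]. On a proper scheme it is automatically overconvergent. A {\it Dieudonn\'e lattice} in $\cE$ is a locally free crystal $N$ with $N\otimes\Q=\cE$ and
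$$
pN\subset\Phi(\varphi^*N)\subset N.
$$
Let $\DD$ be the contravariant Dieudonn\'e functor. For an abelian scheme $A$, we put $D(A)=\DD(A[p^\infty])\otimes\Q$. It is overconvergent [Et], and has the same Frobenius polynomials as $H(A)$.

\begin{thm}\label{dieu}
\begin{enumerate}
\item[(a)] On a smooth $k$-scheme, $\DD$ is an anti-equivalence between $p$-divisible groups and Dieudonn\'e crystals. On any $k$-scheme of finite type, it is fully faithful up to isogeny.
\item[(b)] An abelian scheme on a dense open subset of a normal $k$-variety extends to the whole variety if its $p$-divisible group does.
\end{enumerate}
\end{thm}

\noindent{\it Proof}. Part (a) consists of the two main theorems of [dJ1]. Part (b) is the main result of section 6 in [KP]. $\square$

\medskip
\noindent A sheaf or an $F$-isocrystal is {\it algebraic} if all its Frobenius eigenvalues are algebraic numbers. Every irreducible lisse Weil sheaf is a constant twist of one whose determinant has finite order.

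\begin{thm}\label{comp}
Let $S$ be smooth and connected over $k$, and fix $\iota:\bar\Q_\ell\simeq\bar\Q_p$.
\begin{enumerate}
\item[(a)] Semisimple lisse Weil $\bar\Q_\ell$-sheaves on $S$, and semisimple overconvergent $F$-isocrystals with coefficients in $\bar\Q_p$, are determined by their Frobenius polynomials. Matching these polynomials through $\iota$ is a bijection between the irreducible algebraic objects of the two kinds.
\item[(b)] An irreducible sheaf with determinant of finite order has its Frobenius polynomials in a single number field, and their roots are units away from $p$.
\item[(c)] If $S$ is projective, there are finitely many irreducible sheaves of each rank, up to constant twist.
\end{enumerate}
\end{thm}

\noindent{\it Proof}. Parts (a) and (b) combine work of Lafforgue, Deligne, Drinfeld, Abe, Tsuzuki, Abe--Esnault and Kedlaya. See Theorem 3.3.1 in [Ke1] and Theorems 0.1.1 and 0.1.2 in [Ke2]. Part (c) is Deligne's finiteness theorem, Theorem 2.1 in [EK]. $\square$

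\medskip
\noindent Objects matched as in (a) are called {\it companions}. In particular, algebraic objects with the same Frobenius polynomials have the same length. The next lemma is well known.

\begin{lem}\label{ss}
For an abelian scheme $A$ on $S$ as above, the overconvergent $F$-isocrystal $D(A)$ is semisimple.
\end{lem}

\noindent{\it Proof}. Write $\End(A)\otimes\bar\Q_p=\prod M_{m_i}(\bar\Q_p)$. This algebra acts faithfully, so $D(A)\otimes\bar\Q_p=\bigoplus D_i^{\oplus m_i}$ with all $D_i\neq0$. By Theorem \ref{tate}, $H(A)\otimes\bar\Q_\ell$ has length $\sum m_i$. Hence so does $D(A)\otimes\bar\Q_p$, and each $D_i$ is irreducible. $\square$

\subsection{Formal functions}

\begin{lem}\label{formal}
Let $Z\subset X$ be an ample complete intersection, and let $f:Y\to X$ be a surjective morphism with $Y$ smooth, projective and connected. Put $T=f^{-1}(Z)_{\mathrm{red}}$, and let $\hat Y$ be the completion of $Y$ along $T$.
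\begin{enumerate}
\item[(a)] $T$ is connected, and every morphism from $\hat Y$ to a quasi-projective $k$-scheme is induced by a morphism defined on an open neighborhood of $T$.
\item[(b)] For every open $V\supset T$, the map $\pi_1(T)\to\pi_1(V)$ is surjective.
\end{enumerate}
\end{lem}

\noindent{\it Proof}. Let $K(\hat Y)$ be the ring of formal rational functions. The normal bundle of $Z$ is a sum of ample line bundles, and $X\setminus Z$ is covered by fewer than $n$ affine opens. By theorems of Hartshorne and Speiser [Ha, Chapter V], $Z$ is therefore G3 in $X$. That is, $K(\hat X)=k(X)$. This property is inherited by inverse images under proper surjective maps [HM, Theorem 2.7]. Thus $K(\hat Y)=k(Y)$, and in particular $T$ is connected.

Let $\psi:\hat Y\to Q\subset\mathbb{P}^m$ be a morphism. Since $\hat Y$ is regular and connected, the ratios of the nonzero homogeneous coordinates of $\psi$ lie in $K(\hat Y)=k(Y)$. They define a rational map from $Y$ to the closure of $Q$. It is regular at each $t\in T$, because $k(Y)\cap\hat\cO_{Y,t}=\cO_{Y,t}$. This proves (a).

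If (b) failed, there would be a connected finite \'etale cover of $V$, of degree greater than one, with a section over $T$. The section extends to $\hat Y$, and then by (a) to a neighborhood of $T$. This is impossible. $\square$

\section{Lifting a tensor square}

This section is devoted to Theorem A. We fix $p$ and $n\geq 2$, and enlarge the finite field $k\supset\F_{p^2}$ whenever convenient.

\subsection{The Hasse divisor}

Choose an imaginary quadratic field $\cK$ and a real quadratic field $F^+$, such that $p$ splits in both. Put $F=F^+\cK$. Write $p=\fp\fp^c$ in $\cK$, and let $w,v$ be the two primes of $F$ above $\fp$. After fixing embeddings of $\bar\Q$ in $\C$ and in $\bar\Q_p$, the four complex embeddings of $F$ correspond to $w,w^c,v,v^c$. Take a Hermitian space of dimension $n+1$ over $F$, with signature
$$
(1,n)\ \text{ at }(w,w^c),\qquad (0,n+1)\ \text{ at }(v,v^c).
$$
For sufficiently small level prime to $p$, the associated PEL moduli scheme over $W(k)$ is smooth of relative dimension $n$, by section 5 of [Kot]. It is projective, since the form is anisotropic [Lan, 5.3.3]. Let $X$ be a geometrically connected component of its special fiber.

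The universal abelian scheme $\cA$ on $X$ has an action of $\cO_F$ and a polarization of degree prime to $p$. The group $\cG=\cA[w^\infty]$ has dimension one and height $n+1$. The group $\cA[v^\infty]$ is \'etale, and the $w^c$- and $v^c$-parts are the duals of these two. By Serre--Tate theory, $\cG$ is everywhere versal.

Let $\mathcal{D}$ be the de Rham realization of $\cG$, and $\omega\subset\mathcal{D}$ its Hodge line bundle. The Verschiebung sits in an exact sequence
\begin{equation}\label{conj}
0\to(\mathcal{D}/\omega)^{(p)}\to\mathcal{D}\to\omega^{(p)}\to0,
\end{equation}
whose subbundle is horizontal. Its restriction to $\omega$ is the Hasse invariant $h\in H^0(X,\omega^{p-1})$. We let $Z$ be the zero scheme of $h$. The following is well known; compare [Ito].

\begin{lem}\label{hasse}
$Z$ is a smooth ample divisor.
\end{lem}

\noindent{\it Proof}. By versality, the Kodaira--Spencer map $T_X\to\Hom(\omega,\mathcal{D}/\omega)$ is an isomorphism. At a zero of $h$, the derivative of $h$ is this map followed by the surjection $\mathcal{D}/\omega\to\omega^{(p)}$. So it is nonzero, and $Z$ is smooth of codimension one.

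By (\ref{conj}) we have $\det\mathcal{D}\simeq(\det\mathcal{D})^p$, so $\det\mathcal{D}$ is torsion. The same holds for the de Rham realization $\mathcal{D}_v$ of $\cA[v^\infty]$. The Hodge bundle of $\cA$ is $\omega\oplus(\mathcal{D}/\omega)^\vee\oplus\mathcal{D}_v^\vee$, so its determinant is $\omega^2$ up to torsion. This determinant is ample, because $X$ is finite over a Siegel moduli space [FC, V.2]. $\square$

\medskip
\noindent Off $Z$, the slopes of $\cG$ are $1,0,\ldots,0$. On $Z$, its connected part has height at least two.

Next we define the local system. Let $E$ be an elliptic curve over $W(k)$, with complex multiplication by $\cO_\cK$, such that $E[\fp^\infty]$ is \'etale. We use the same letter for its special fiber, viewed as a constant family. Put
$$
M=H(\cA)\otimes_FH(\cA)\otimes_\cK H(E)^{-1},\qquad
\cM=D(\cA)\otimes_FD(\cA)\otimes_\cK D(E)^{-1}.
$$
The tensor products are taken over $F\otimes\Q_\ell$ and $\cK\otimes\Q_\ell$, respectively their $p$-adic versions. At a closed point, the $F$-linear characteristic polynomial of Frobenius on $H(\cA)$ has coefficients in $F$, and agrees with the one on $D(\cA)$. The same goes for $E$ and $\cK$. Hence $M$ and $\cM$ have the same Frobenius polynomials, and these lie in $\Q[t]$.

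\begin{prop}\label{notab}
There is no abelian variety $B$, over a finite extension of $\bar k(X)$, such that $M$ is a subquotient of $H(B)$.
\end{prop}

\noindent{\it Proof}. Choose $\sigma:F\to\bar\Q_\ell$ such that $\iota\sigma$ induces $w$, and let $H_\sigma$ be the $\sigma$-part of $H(\cA)\otimes\bar\Q_\ell$. The variety $X$ has a smooth projective lift, whose complex points are a quotient of the ball by an arithmetic group. By specialization of fundamental groups and the Borel density theorem, the Zariski closure of the geometric monodromy of $H_\sigma$ contains $\mathrm{SL}_{n+1}$. So $P=\Sym^2H_\sigma$ is irreducible over every finite extension of $\bar k(X)$. Geometrically, it is a summand of $M\otimes\bar\Q_\ell$.

Suppose $B$ exists, and descend it to a finite extension of $k(X)$. Since $H(B)$ is geometrically semisimple, there are nonzero geometric homomorphisms $P\to H(B)\otimes\bar\Q_\ell$. An eigenvector of Frobenius among them embeds a constant twist of $P$ in $H(B)\otimes\bar\Q_\ell$, arithmetically. Now look at a closed point of good reduction lying over $X\setminus Z$. The slopes of $P$ there include both $0$ and $2$. So $H(B)$ has two slopes which differ by $2$, whereas all of its slopes lie in $[0,1]$. $\square$

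\subsection{Moving the signature}

We now work on $Z$. Let $N=\DD(\cG|_Z)$, and consider the locally free lattices
$$
N^{(1)}=\Phi(\varphi^*N),\qquad N^{(2)}=\Phi(\varphi^*N^{(1)}).
$$
The decisive property of $Z$ is the inclusion
\begin{equation}\label{key}
pN\subset N^{(2)}.
\end{equation}
Indeed, $Z$ is smooth, so this can be checked at a geometric generic point. There $\Phi$ is bijective on the \'etale part. On the connected part $N^0$, which has dimension one and height $r\geq2$, we have $\Phi^rN^0=pN^0$.

Write $W(k)\otimes_{\Z_p}\Z_{p^2}=W(k)e_0\oplus W(k)e_1$, where the idempotents $e_0,e_1$ are interchanged by Frobenius. Inside $N\otimes_{\Z_p}\Q_{p^2}$, we introduce
$$
\cN_0=Ne_0\oplus N^{(1)}e_1,\qquad \cN_1=N^{(1)}e_0\oplus Ne_1.
$$
The cokernel of $\Phi$ on $\cN_i$ is $(N/N^{(2)})e_i$, which is killed by $p$ by (\ref{key}). So these are Dieudonn\'e lattices. They define $p$-divisible groups $\cG_0$ and $\cG_1$ on $Z$, with actions of $\Z_{p^2}$, both isogenous to $\cG\otimes\Z_{p^2}$. Moreover:
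\begin{equation}\label{sig}
\begin{array}{l}
\text{$\Z_{p^2}$ acts on $\mathrm{Lie}\,\cG_0$ through one of its two characters,}\\
\text{and on $\mathrm{Lie}\,\cG_1$ through the other one.}
\end{array}
\end{equation}

\begin{lem}\label{lattice2}
The $F$-isocrystal $\cM^{\oplus2}|_Z$ has a Dieudonn\'e lattice.
\end{lem}

\noindent{\it Proof}. Decompose $\cM$ according to the primes of $F$ above $p$. The polarizations give $\cM_{w^c}\simeq\cM_w^\vee(-1)$ and $\cM_{v^c}\simeq\cM_v^\vee(-1)$, so it suffices to treat $w$ and $v$. The part $\cM_v$ is a tensor product of unit-root crystals, and there is nothing to prove. The part $\cM_w|_Z$ is a unit-root twist of $N\otimes N\otimes\Q$. Inside two copies of the latter, take
$$
\cN_0\otimes_{\Z_{p^2}}\cN_1=(N\otimes N^{(1)})e_0\oplus(N^{(1)}\otimes N)e_1.
$$
Its image under $\Phi$ is $(N^{(2)}\otimes N^{(1)})e_0\oplus(N^{(1)}\otimes N^{(2)})e_1$. This is a sublattice, and the quotient is killed by $p$, again by (\ref{key}). $\square$

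\subsection{The abelian scheme on $Z$}

\begin{prop}\label{isab}
For some $m\geq1$ there is an abelian scheme $A$ on $Z$ with $H(A)\simeq M^{\oplus m}|_Z$.
\end{prop}

\noindent{\it Proof}. Let $K=k(Z)$. Choose a real quadratic field $F_0$ in which $p$ is inert. Then $F'=F\otimes F_0$ is a CM field, and $\cO=\cO_F\otimes\cO_{F_0}$ is an order in it, with $\cO\otimes\Z_p\simeq\Z_{p^2}^4$.

\step{1}{Two abelian varieties over $K$.}
The abelian variety $\cA_K\otimes\cO_{F_0}$ has an action of $\cO$. The trace form of $F_0$ gives it a polarization of degree prime to $p$, inducing complex conjugation on $F'$. Its $w$-part is $\cG\otimes\Z_{p^2}$. For $i=0,1$, apply the quasi-isogeny which is $\cG\otimes\Z_{p^2}\to\cG_i$ on the $w$-part, the inverse of its dual on the $w^c$-part, and the identity elsewhere. We get abelian varieties $A_0$ and $A_1$ over $K$. Each has an $\cO$-action and a compatible polarization of degree prime to $p$, and
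$$
H(A_0)\otimes_{F'}H(A_1)\otimes_\cK H(E)^{-1}\simeq M\otimes_\Q F_0\simeq M^{\oplus2}.
$$

\step{2}{They lift to a Cohen ring $R\supset W(k)$ of $K$.}
By Grothendieck--Messing theory [Mes], lifting the $w$- and $v$-parts of $A_i[p^\infty]$ from $R/p^a$ to $R/p^{a+1}$, with their $\Z_{p^2}$-actions, amounts to lifting the Hodge filtration equivariantly. This can be done on each eigenspace separately. We lift the $w^c$- and $v^c$-parts by duality, so that the polarization lifts as well. By Serre--Tate theory and Grothendieck's existence theorem, we obtain abelian schemes $\tilde A_0,\tilde A_1$ over $R$ with $\cO$-actions.

\step{3}{The tensor product is the cohomology of a complex abelian variety.}
The field $K$ is countable, so we may identify an algebraic closure of $R[1/p]$ with $\C$. Consider the polarizable rational Hodge structure
$$
\mathcal{H}=H^1(\tilde A_0(\C),\Q)\otimes_{F'}H^1(\tilde A_1(\C),\Q)\otimes_\cK H^1(E(\C),\Q)^{-1}.
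$$
Let $\tau:F'\to R[1/p]\subset\C$ be one of the four embeddings above $\fp$. Then $\tau|_\cK$ does not occur in $\mathrm{Lie}\,E$. Also, $\tau$ is missing from $\mathrm{Lie}\,\tilde A_i$ for at least one $i$. Above $w$ this is (\ref{sig}), and above $v$ it holds for both $i$. So the $\tau$-parts of $H^1(E)$ and of one $H^1(\tilde A_i)$ are purely of type $(0,1)$, and these types cancel. It follows that $\mathcal{H}_\tau$ only has types $(1,0)$ and $(0,1)$. By Hodge symmetry, the same is true for the four conjugate embeddings. Hence $\mathcal{H}=H^1(\tilde B,\Q)$ for a complex abelian variety $\tilde B$, on which $\cK$ acts up to isogeny.

\step{4}{$M^{\oplus m}\simeq H(A)$ for an abelian variety $A$ over $K$, with $m$ even.}
The isomorphism
$$
H^1(\tilde B)\otimes_\cK H^1(E)\simeq H^1(\tilde A_0)\otimes_{F'}H^1(\tilde A_1)
$$
is given by a Hodge class on $\tilde B\times E\times\tilde A_0\times\tilde A_1$. Hodge classes on abelian varieties are absolutely Hodge, and such classes are fixed by an open subgroup of the Galois group [De2, 2.9 and 2.11]. So there is a finite extension of $R[1/p]$ over which $\tilde B$ and its $\cK$-action are defined, and over which the $\ell$-adic realization of this isomorphism is Galois equivariant. Over that field $H(\tilde B)$ is unramified, and isomorphic to the inflation of $M^{\oplus2}$. Thus $\tilde B$ has good reduction. The reduction is an abelian variety $B$ over a finite extension of $K$, with $H(B)\simeq M^{\oplus 2}$. Now apply Lemma \ref{rational} to $M^{\oplus2}|_Z$.

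\step{5}{After an isogeny, $A$ extends to $Z$.}
Spread $A$ out to a dense open $U\subset Z$. The overconvergent $F$-isocrystals $D(A)$ and $\cM^{\oplus m}|_U$ have the same Frobenius polynomials. Both are semisimple, by Lemma \ref{ss} and because tensor products of semisimple objects are semisimple in characteristic zero. By Theorem \ref{comp}(a) they are isomorphic over $\bar\Q_p$, and hence over $\Q_p$. By Lemma \ref{lattice2} and Theorem \ref{dieu}(a), the group $A[p^\infty]$ is therefore isogenous to the restriction of a $p$-divisible group on $Z$. Divide $A$ by the kernel of such an isogeny. Its $p$-divisible group then extends to $Z$, and so does $A$, by Theorem \ref{dieu}(b). $\square$

\medskip
\noindent{\it Proof of Theorem A}. Take $L=M^{\oplus m}$, and use Lemma \ref{hasse} and Propositions \ref{notab} and \ref{isab}. For the last assertion, suppose $A|_{Z'}$ is isogenous to the restriction of an abelian scheme $B$ on an open $V\supset Z'$. Then $H(B)\simeq L|_V$ by Lemma \ref{formal}(b), a contradiction. $\square$

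\section{Extension of abelian schemes}

We return to an arbitrary $X$, and prove Theorems B and C. We begin with two lemmas which do not involve the subvariety $Z$.

\subsection{Integrality}

\begin{lem}\label{integral}
For each $r$ there is a closed subset $\Sigma_r\subsetneq X$ with the following property. If a lisse $\bar\Q_\ell$-sheaf of rank at most $r$ has algebraic integers as Frobenius eigenvalues at one closed point $x\notin\Sigma_r$, then it is integral.
\end{lem}

\noindent{\it Proof}. By Theorem \ref{comp}(c), every irreducible sheaf of rank at most $r$ is a constant twist $L_0\otimes\alpha^{\deg}$ of a member $L_0$ of a finite list of sheaves with determinant of finite order. By Theorem \ref{comp}(b), each $L_0$ has only finitely many crystalline companions as $\iota$ varies. By the Grothendieck--Katz specialization theorem [Kat, 2.3], each companion has constant Newton polygon on a dense open set, and its least slope is minimal there. Let $\Sigma_r$ be the complement of the intersection of these open sets.

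It suffices to treat an irreducible sheaf $L_0\otimes\alpha^{\deg}$. The eigenvalues of $L_0$ are units away from $p$. So the hypothesis at $x$ shows that $\alpha$ is algebraic, and integral away from $p$. The same then holds for the eigenvalues at all closed points. For every $\iota$, the least slope at $x$ is non-negative, and hence so is the least slope at every other point. $\square$

\subsection{Dieudonn\'e lattices on an alteration}

An $F$-isocrystal with slopes in $[0,1]$ has a Dieudonn\'e lattice outside codimension two. This goes back to Katz [Kat], and is the version used in [KP]. We need a lattice everywhere, and obtain one by altering the base.

\begin{lem}\label{alter}
Let $\cE$ be an $F$-isocrystal on $X$ with slopes in $[0,1]$. There is a generically \'etale alteration $f:Y\to X$, with $Y$ smooth, projective and connected, such that $f^*\cE$ has a Dieudonn\'e lattice.
\end{lem}

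\noindent{\it Proof}. For a perfect ring $P$ over $X$, the value $\cE(P)$ is a finite projective $W(P)[1/p]$-module with a semilinear bijection $\Phi$. Let $K=k(X)$. Since the slopes lie in $[0,1]$, there is a lattice $\Lambda\subset\cE(K^\perf)$ with $p\Lambda\subset\Phi\Lambda\subset\Lambda$.

\step{1}{$\Lambda$ extends over the perfection of an alteration.}
Cover $X$ by finitely many affines $\Spec R_0$. On each of them, choose a module $\cE'$ with $\cE(R_0^\perf)\oplus\cE'\simeq W(R_0^\perf)[1/p]^r$, and a lattice $\Lambda'$ in the generic fiber of $\cE'$. Then $\Lambda\oplus\Lambda'$ is a $K^\perf$-point of the Witt vector affine Grassmannian, which classifies finite projective lattices in $W(\cdot)[1/p]^r$. By Theorem 1.1 in [BS], this functor is an increasing union of perfections of projective schemes. So, up to a power of Frobenius, our point is a rational map from $X$ to a projective scheme. By Theorem 4.1 in [dJ2], there is an alteration $Y$ as in the statement on which these finitely many rational maps become morphisms.

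Let $\Spec S_0\subset Y$ be an affine open lying over some $\Spec R_0$, and put $\mathbb{W}=W(S_0^\perf)$. By construction, $\Lambda\oplus\Lambda'$ extends to a projective $\mathbb{W}$-lattice. Note that
$$
\mathbb{W}[1/p]\cap W(k(Y)^\perf)=\mathbb{W}.
$$
Therefore a projective lattice consists exactly of the vectors which lie in its generic fiber, and so ours splits as a direct sum. Thus
$$
\cL=\{e\in\cE(S_0^\perf):e\in\Lambda\otimes W(k(Y)^\perf)\}
$$
is a projective lattice. The formula shows that $p\cL\subset\Phi\cL\subset\cL$, and that these lattices agree on overlaps.

\step{2}{For large $a$, the lattice $\Phi^a\cL$ comes from a crystal on $Y$.}
Choose a $p$-adically complete smooth lift $S$ of $S_0$, with a Frobenius lift $\varphi$. This gives a Frobenius equivariant map $S\to\mathbb{W}$. It is faithfully flat: this holds modulo $p$ as $S_0$ is regular, both rings are $p$-complete and $p$-torsion free, and $S$ is noetherian. Let $\cE(S)$ be the $S[1/p]$-module with connection attached to $f^*\cE$, so that $\cE(S_0^\perf)=\cE(S)\otimes_S\mathbb{W}$.

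The union of the subrings $\varphi^{-a}(S)$ is $p$-adically dense in $\mathbb{W}$. By Nakayama's lemma, $\cL$ thus has generators which are finite sums of terms $e\otimes\varphi^{-a}(s)$, with $e\in\cE(S)$ and $s\in S$, for some $a$. Their images under $\Phi^a$ lie in $\cE(S)$, and span an $S$-module $N_a$ with
$$
N_a\otimes_S\mathbb{W}=\Phi^a\cL.
$$
By faithful flatness, $N_a$ is a projective lattice, and it is determined by this formula. The same holds for all larger $a$, with $N_{a+1}=\Phi(\varphi^*N_a)$. Also by faithful flatness, $pN_a\subset N_{a+1}\subset N_a$.

The connection on $N_a$ has denominator at most $p^b$ for some $b$. Since the differential of $\varphi^b$ is divisible by $p^b$, the connection on $N_{a+b}\simeq\varphi^{b*}N_a$ has no denominator. It is topologically quasi-nilpotent, because it is so on $\cE(S)$. Hence, for all large $a$, the module $N_a$ defines a Dieudonn\'e lattice on $\Spec S_0$. Fix one $a$ which works for a finite affine cover of $Y$. On overlaps the resulting lattices have the same value $\Phi^a\cL$ on the perfection, so they agree by faithful flatness, and glue. $\square$

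\subsection{Algebraization and patching}

\noindent{\it Proof of Theorem B}. Clearly (b) implies (c). Under (c), the Frobenius eigenvalues of $L$ are algebraic integers on a dense open set, so (a) follows from Lemma \ref{integral}. The last assertion of the theorem follows from Theorem \ref{tate}, applied over $k(Z)$ when $Z\cap U\neq\varnothing$.

It remains to show that (a) implies (b). We fix a polarization $\lambda$ of $A$. Note that $L$ is semisimple, by Theorem \ref{tate} and the surjectivity of $\pi_1(Z)\to\pi_1(X)$.

\step{1}{Restriction from $X$ to $Z$ preserves semisimple algebraic $F$-isocrystals, and is fully faithful on them.}
We may extend the coefficients to $\bar\Q_p$. It is then enough to see that irreducible algebraic objects remain irreducible, and that non-isomorphic ones remain non-isomorphic. By Theorem \ref{comp}(a), this can be checked on $\ell$-adic companions. There it follows from Lemma \ref{formal}(b).

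\step{2}{$D(A)$ extends to an $F$-isocrystal $\cE$ on $X$ with slopes in $[0,1]$, and $D(\lambda)$ extends to an isomorphism $\cE^\vee(-1)\simeq\cE$.}
Take the semisimple crystalline companion of $L\otimes\bar\Q_\ell$. It has coefficients in a finite extension of $\Q_p$, of degree $e$ say. If this extension is large enough, then by Step 1, Lemma \ref{ss} and Theorem \ref{comp}(a), its restriction to $Z$ is the scalar extension of $D(A)$. Forgetting the coefficients, we get a semisimple $F$-isocrystal $\cE_1$ over $\Q_p$ with $\cE_1|_Z\simeq D(A)^{\oplus e}$. Its Frobenius eigenvalues are Galois conjugates of those of $L$, so they are algebraic integers by (a). By Step 1, the projector onto one copy of $D(A)$ extends to $X$. Let $\cE$ be its image. Again by Step 1, $D(\lambda)$ extends to an isomorphism. The slopes of $\cE$ are non-negative by integrality, and hence at most one by self-duality.

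\step{3}{There is a polarized formal abelian scheme on an alteration.}
Choose $f:Y\to X$ as in Lemma \ref{alter}. The lattice $R^1\pi_*\Z_\ell$ in $H(A)$ extends to a lattice in $L$. After replacing $Y$ by a connected finite \'etale cover, we may assume that this lattice is constant modulo $\ell^2$ on $Y$. By Theorem \ref{dieu}(a), there is a $p$-divisible group $\cG$ on $Y$ with $\DD(\cG)\otimes\Q\simeq f^*\cE$. The self-duality of $\cE$ gives a quasi-isogeny $\mu:\cG\to\cG^\vee$.

Let $T=f^{-1}(Z)_{\mathrm{red}}$, and let $A_T$ be the pullback of $A$ to $T$. The Dieudonn\'e crystals of $A_T[p^\infty]$ and of $\cG|_T$ are both isogenous to the pullback of $\cE$. By full faithfulness up to isogeny, we get an isogeny $A_T[p^\infty]\to\cG|_T$ under which $\lambda$ corresponds to $\mu|_T$. Dividing by its kernel gives an isogeny of $p$-power degree
$$
\rho:A_T\to A',\qquad A'[p^\infty]\simeq\cG|_T.
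$$
For large $a$, the map $p^a\mu$ is a homomorphism, and $\lambda'=p^a(\rho^\vee)^{-1}\lambda\rho^{-1}$ is a polarization of $A'$ inducing $p^a\mu|_T$. By Serre--Tate theory, the pair $(\cG,p^a\mu)$ determines compatible deformations of $(A',\lambda')$ to all infinitesimal neighborhoods of $T$ in $Y$. By our choice of $Y$, there is a level $\ell^2$ structure on $A'$, and it lifts uniquely.

\step{4}{$A'$ extends to an abelian scheme $B'$ on an open set $V\supset T$, and there is an isomorphism $\theta:H(B')\to f^*L|_V$ which is induced by $\rho$ on $T$.}
Polarized abelian schemes of given dimension and degree, with level $\ell^2$ structure, have a quasi-projective fine moduli scheme [MFK, Chapter 7]. Step 3 provides a morphism to it from $\hat Y$. By Lemma \ref{formal}(a), this morphism extends to a neighborhood $V$ of $T$, which gives $B'$. On $T$, the isogeny $\rho$ induces an isomorphism $H(A')\to H(A_T)=f^*L|_T$. It extends to $V$ by Lemma \ref{formal}(b).

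\step{5}{The conjugates of $B'$ are compatible.}
Put $K=k(X)$ and $K'=k(Y)$. Let $K''$ be a Galois closure of the separable extension $K'/K$. The $K$-embeddings $\sigma_1,\ldots,\sigma_d:K'\to K''$ give abelian varieties $B_i$ over $K''$, together with isomorphisms $\theta_i:H(B_i)\to L$. By Theorem \ref{tate},
$$
u_{ij}=\theta_i^{-1}\theta_j\in\Hom(B_i,B_j)\otimes\Q_\ell.
$$
We claim that $u_{ij}$ lies in $\Hom(B_i,B_j)\otimes\Q$.

Let $Y''$ be a normal projective model of $K''$ on which all $\sigma_i$ define morphisms $f_i:Y''\to Y$. The composites $f\circ f_i$ coincide, and are surjective. Pick a geometric point $y$ of $Y''$ lying over a point $z$ of $Z$. Then every $f_i(y)$ lies in $T$. So near $y$, each $B_i$ extends to the abelian scheme $f_i^*B'$, and the stalk of $\theta_i$ at $y$ is induced by an isogeny $\rho_i:A_z\to B_{i,y}$. Since $Y''$ is normal, we have an injective specialization map
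$$
\Hom(B_i,B_j)\otimes\Q\hookrightarrow\Hom(B_{i,y},B_{j,y})\otimes\Q.
$$
After tensoring with $\Q_\ell$, it sends $u_{ij}$ to $\rho_j\rho_i^{-1}$, which is rational. Therefore $u_{ij}$ is rational.

\step{6}{They patch to an abelian variety $B$ over $K$ with $H(B)\simeq L$.}
Let $B^\sharp$ be the Weil restriction of $B'$ from $K'$ to $K$. Over $K''$ it becomes $\prod B_i$, and the $\theta_i$ give an isomorphism of Galois representations over $K$,
$$
H(B^\sharp)\simeq L\otimes\Q_\ell^d,
$$
where the Galois group permutes the basis of $\Q_\ell^d$. Averaging over the basis is a Galois equivariant projector with image $L$. Its matrix is $\frac1d(u_{ij})$, so by Step 5 it is a quasi-endomorphism of $B^\sharp$ over $K''$. Being Galois equivariant, it is defined over $K$. We let $B$ be its image.

\medskip
\noindent Finally, $L$ is lisse on $X$, so $B$ has good reduction at every point of codimension one. The local models spread out, and glue by uniqueness, to an abelian scheme on an open set whose complement has codimension at least two. This proves (b). $\square$

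\subsection{Consequences for general subvarieties}

\noindent{\it Proof of Theorem C}. Take $\Sigma=\Sigma_{2g}$ as in Lemma \ref{integral}. If $Z\not\subset\Sigma$, the extension $L$ of $H(A)$ has algebraic integers as Frobenius eigenvalues at a closed point of $Z\setminus\Sigma$. So $L$ is integral, and Theorem B applies.

To define $\Sigma'$, we show that only finitely many lisse $\Q_\ell$-sheaves $L$ of rank $2g$ on $X$ satisfy condition (b). Fix a closed point $x_0$, with residue field $\kappa$. Given $L$ and $(U,B)$ as in (b), choose an arc $\Spec\kappa[[t]]\to X$ centered at $x_0$, whose generic point maps into $U$. The pullback of $B$ has good reduction. Hence the Frobenius polynomial of $L$ at $x_0$ is that of an abelian variety of dimension $g$ over $\kappa$, and so belongs to a finite set.

Every irreducible constituent of $L\otimes\bar\Q_\ell$ has the form $L_0\otimes\alpha^{\deg}$, with $L_0$ in a finite list by Theorem \ref{comp}(c). By looking at $x_0$, we see that $\alpha$ too belongs to a finite set. Since $L$ is semisimple, there are finitely many possibilities for $L$. For each of them choose one pair $(U,B)$, and let $\Sigma'$ be the union of the sets $X\setminus U$. $\square$

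\end{document}
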